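\documentclass[preprint,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Macroscopic Multi-Lane Traffic Equations without Closure Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macroscopic equations are derived rigorously from a gas-kinetic multi-lane
traffic model with acceleration, velocity diffusion, braking, overtaking, lane
changing, and queuing effects. Neither a normal velocity distribution nor a
factorization of lane averages is assumed, and the results remain valid after
shock fronts have formed. They hold below a fixed density, provided that the
velocity-density relation has a non-zero slope at the origin. If lane changes
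are rare, the lane densities converge to the entropy solution of a system of
balance laws. If they are frequent, the whole cross-section follows one
kinematic wave equation for all times. The error in the cumulative vehicle
count is then of order $\log t$, and this order is optimal.\\[3mm]
Key Words: Multi-lane traffic; Gas-kinetic traffic model; Hydrodynamic limit;
Entropy solution; Paveri-Fontana model.
\end{abstract}
\maketitle

\section{Introduction}

Many macroscopic traffic models go back to the gas-kinetic equations of
Prigogine and Herman \cite{PH} and Paveri-Fontana \cite{PF}. Helbing \cite{Hel}
extended the latter to several lanes and to queuing vehicles. He obtained
equations for the single lanes by assuming normally distributed velocities, and
equations for the whole cross-section by factorizing lane averages. Since both
steps are uncontrolled approximations, one would like to know
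\begin{itemize}
\item whether the kinetic solutions follow a macroscopic equation at all,
\item whether they still do so after shock fronts have formed,
\item how the error grows with time.
\end{itemize}

Later multi-lane theories \cite{HG,KW,BKZ} and diffusively corrected models
\cite{HPRV,MGK} also use closures or formal expansions. Choi and Yun \cite{CY}
proved a hydrodynamic limit for a one-lane equation of Paveri-Fontana type.
However, they identify the desired velocity with the local average velocity,
and they need a smooth solution of the limiting pressureless Euler system.
Systems of balance laws for the lanes were analyzed by Holden and Risebro
\cite{HR}, and Amir et al.\ \cite{ABBS} proved a limit beyond shocks for
multi-lane exclusion processes. These two models have no velocity dynamics and
preserve the order of solutions. The standard kinetic and relaxation limits
beyond shocks likewise rest on order preservation or on a convex entropy
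\cite{PT,CLL,Nat,AB}. Helbing's model does not preserve order, because
additional slow vehicles deplete the fast ones, and we know of no entropy for
it.

We answer the three questions for dilute traffic, the regime for which the
model was formulated. The admissible density does not depend on the length and
time scales considered. The initial data need not be near local equilibrium,
decay at infinity, or have bounded variation. After specifying the model
(Sec.~II), we prove a uniform bound on its solutions and derive the equations
for lanes in mutual disequilibrium (Sec.~III, Theorem~\ref{lanes}). In Sec.~IV
we obtain the equation for the cross-section with a sharp error bound
(Theorem~\ref{cross}).

The proofs use the cumulative vehicle count, as in Newell's theory \cite{New}.
They combine energy estimates for antiderivatives \cite{Goo}, perturbed test
functions \cite{Ev89}, a compensating functional \cite{SK}, and an iteration
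over scales in the spirit of Avellaneda and Lin \cite{AL}. Our exponential
weight is suggested by the Hopf--Cole transformation \cite{Hopf}, variants of
which were used for a two-velocity gas in Ref.~\cite{RW} and for non-localized
perturbations of wave trains in Ref.~\cite{dR}. For viscous Hamilton--Jacobi
equations, which have a maximum principle, the analogous logarithmic rate is
known \cite{CD}.

Section~V lists what remains open.

\section{Boltzmann-like multi-lane model}

Let $f_i(r,v,v_0,t)$ be the {\em phase-space density} on lane
$i\in\{1,\dots,I\}$ at place $r\in\mathbb R$. The actual velocity $v$ and the
desired velocity $v_0$ lie in a compact interval of positive numbers. Integrals
over $v_0$ refer to a fixed finite measure $\mu$, which is a point mass in the
case of a speed limit. With
\[
\tilde f_i=\int f_i\,\mu(dv_0),\qquad \rho_i=\int\tilde f_i\,dv,\qquad
\Gamma_i(v)=\int_{v'<v}(v-v')\tilde f_i(v')\,dv',
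\]
the model reads
\begin{subequations}\label{model}
\begin{align}
\partial_tf_i+v\partial_rf_i
&=-\partial_v\Big(c_i\frac{v_0-v}{T}f_i\Big)
+\partial_v^2\Big(\frac{A_iv^2}{T}f_i\Big)
+\frac{P_{0i}(v_0)\tilde f_i-f_i}{T_{\rm r}}\label{ma}\\
&+(1-p_i)\Big[\tilde f_i(v)\int_{v'>v}(v'-v)f_i(v',v_0)\,dv'
-\Gamma_if_i\Big]\label{mb}\\
&+\sum_\pm\Big[\Big(p^\pm_{i\mp1}\Gamma_{i\mp1}+\frac1{T^\pm_{i\mp1}}\Big)f_{i\mp1}
-\Big(p_i^\pm\Gamma_i+\frac1{T_i^\pm}\Big)f_i\Big].\label{mc}
\end{align}
\end{subequations}
Line (\ref{ma}) contains the acceleration of the {\em proportion $c_i$ of
non-queuing vehicles}, velocity diffusion, and the adaptation of desired
velocities. Line (\ref{mb}) describes braking, and (\ref{mc}) overtaking and
lane changing.

The coefficients $c_i,A_i>0$ are smooth functions of $\rho_i$. The {\em
overtaking probabilities} $p_i^\pm$, with sum $p_i\le1$, and the {\em
lane-changing rates} $1/T_i^\pm$ are smooth functions of all lane densities.
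They vanish if the target lane does not exist. We extend all coefficients
smoothly to small negative densities. The $P_{0i}$ are probability densities
with positive upper and lower bounds.

We depart from Ref.~\cite{Hel} in two respects. First, the velocity interval is
bounded, with zero flux through its ends. Second, the adaptation term uses the
distribution of $v_0$ at given $v$ instead of its marginal distribution. This
keeps $f_i$ non-negative and changes neither the $v$-integral nor the
$v_0$-integral of that term.

\subsection{Isolated vehicles}

Except in Theorem~\ref{lanes}, we assume that the lanes are {\em connected}:
\begin{equation}\label{conn}
1/T_i^\pm>0\quad\text{at zero density whenever lane $i\pm1$ exists.}
\end{equation}
The rates may be arbitrarily asymmetric. For $I=1$ the condition is void.

At zero density, the state $z=(i,v,v_0)$ of a vehicle is a Markov process. It
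has a stationary probability density $m$ for which $m$, $1/m$, and
$\partial_vm$ are bounded. Indeed, for fixed $v_0$, drift, diffusion, and lane
changing form an irreducible cooperative elliptic operator $B_{v_0}$, and
stationarity means $m=(1-T_{\rm r}B_{v_0})^{-1}(P_0\tilde m)$. Integration over
$v_0$ gives a compact, strongly positive, mass-preserving operator on
continuous functions $\tilde m$. The Krein--Rutman theorem provides a positive
fixed point, and the formula for $m$ gives the bounds.

We set
\[
\ip gh=\int gh\,m\,dz,\quad |g|^2=\ip gg,\quad
\|g\|^2=|g|^2+|\partial_vg|^2,\quad g^\perp=g-\ip g1 ,
\]
and denote the Hilbert spaces with norms $|\cdot|$ and $\|\cdot\|$ by $H$ and
$\cV$. The {\em free velocity} is $V_{\rm f}=\ip v1$. In terms of $u=f/m$,
$\xi=v-V_{\rm f}$, and $x=r-V_{\rm f}t$, the weak form of (\ref{model}) is
\begin{equation}\label{abs}
u_t+\xi u_x=Q(u),\qquad Q(u)=\cL[u]u .
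\end{equation}
The linear operator $\cL[u]:\cV\to\cV'$ is obtained by evaluating the
coefficients and the hindering vehicles at $u$. It depends smoothly on $u$ in a
ball of $H$, with bounded derivatives. With $L=\cL[0]$ and some $\gamma>0$ we
have
\begin{equation}\label{struct}
\ip{\cL[u]g}1=0,\qquad L1=0,\qquad \ip{Lg}g\le-\gamma\|g^\perp\|^2,
\qquad \ip\xi1=0 .
\end{equation}
The first relation is the conservation of vehicles. For the third, let
$k(z,dz')$ be the jump rates at zero density. Stationarity of $m$ gives
\[
-\ip{Lg}g=\int\frac{A_i(0)v^2}{T}(\partial_vg)^2m\,dz
+\frac12\iint[g(z')-g(z)]^2k(z,dz')\,m\,dz .
\]
The first integral controls the variation of $g$ in $v$ by Poincar\'e's
inequality. The second controls its variation in $v_0$ and, by (\ref{conn}),
in $i$.

\subsection{Equilibrium traffic}

By the Lax--Milgram lemma, $L$ is invertible on functions of mean zero. For
small $q$, the implicit function theorem thus gives a unique small {\em
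equilibrium} $M(q)=q+O(q^2)\in\cV$ with $Q(M(q))=0$ and $\ip{M(q)}1=q$. It is
smooth in $q$. The {\em fundamental diagram} is
\begin{equation}\label{fd}
J(q)=\ip v{M(q)}=V_{\rm f}q+F(q),\qquad F(q)=-aq^2+O(q^3).
\end{equation}
We also define $\psi_q\in\cV$ by $\ip{\psi_q}1=0$ and
\begin{equation}\label{psi}
\ip{Q'(M(q))g}{\psi_q}=-\ip{\xi-F'(q)}g\qquad\text{for all }g\in\cV .
\end{equation}
Lax--Milgram solves this for $g$ of mean zero, and both sides vanish for
$g=M'(q)$. Taking $g=\psi_0$, and differentiating $Q(M(q))=0$ twice, we find
\begin{equation}\label{Da}
D:=\ip\xi{\psi_0}>0,\qquad a=-\tfrac12\ip{Q''(0)(1,1)}{\psi_0}.
\end{equation}

Our second assumption is
\begin{equation}\label{gnl}
a\ne0 ,
\end{equation}
i.e., the equilibrium velocity $J(q)/q$ has a non-zero slope at $q=0$.

For example, suppose that $c_i(0)$, $A_i(0)$, and $P_{0i}$ do not depend on $i$
and that $c_i'(0)=A_i'(0)=0$. Then $m_i=\pi_im_*(v,v_0)$ with {\em lane shares}
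$\pi_i$. The function $\psi_0(z)=\int_0^\infty\mathbb E_z(v_t-V_{\rm f})\,dt$
is independent of $i$. It increases strictly with $v$, since velocities driven
by the same noise stay ordered. Only braking contributes to (\ref{Da}), and
\begin{equation}\label{slope}
a=a_*\sum_i\pi_i^2[1-p_i(0)],
\end{equation}
where
\[
a_*=\int_{v'<v}(v-v')[\psi_0(v,v_0)-\psi_0(v',v_0)]\,
m_*(v,v_0)\tilde m_*(v')\,dv\,dv'\,\mu(dv_0)>0 .
\]
Hence (\ref{gnl}) holds for these and all nearby coefficients as soon as
$p_i(0)<1$ on one lane.

\section{Derivation of macroscopic equations}

\subsection{Notation and variables}

The estimates of this section use only (\ref{abs}), (\ref{struct}), and
(\ref{gnl}), but not the sign of $u$. Replacing $u$ by $-u$ if necessary, we
may therefore take $a>0$. Positive constants $c,C$ depend only on the model,
and $\eta\le\eta_0$, where $\eta_0$ is a small constant. In particular,
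$a\le-F''\le3a$ on $[-2\eta_0,2\eta_0]$.

In fixed units we measure the size of $u$ by
\[
[u]^2=\sup_y\,[u]_y^2,\qquad [u]_y^2=\int_y^{y+1}(2|u|^2+|u_x|^2)\,dx ,
\]
so that $\sup_x|u|\le[u]$. In order to treat ramps and weakly coupled lanes, we
admit a source:
\begin{equation}\label{src}
u_t+\xi u_x=Q(u)+s,\qquad [s(t)]\le\beta .
\end{equation}
A {\em solution} is continuous in time with values in
$H^1_{\rm loc}(\mathbb R;H)$, satisfies $[u]\le\eta_0$, and has
$\|u\|^2+\|u_x\|^2$ uniformly locally integrable. The energy identities below
are justified in this class by mollification in $x$.

The {\em total density} is $\rho=\ip u1=\sum_i\rho_i$, and $j=\ip\xi u$ is the
flow in the moving frame. The {\em cumulative vehicle count} $N$ is defined by
\[
N_x=\rho,\qquad N_t=-j+\Sigma,\qquad \Sigma=\int_{x_0}^x\ip s1\,dx' .
\]
A change of $x_0$ only adds a function of time to $N$.

\subsection{Local estimates}

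For the weight $\chi=e^{-|x-y|/\ell}$, let $X$, $Y$, $X_\perp$, $Y_\perp$ be
the integrals of $|u|^2$, $|u_x|^2$, $\|u^\perp\|^2$, $\|u_x^\perp\|^2$ against
$\chi\,dx$.

\begin{lemma}\label{loc}
(a) Let $[u]\le\eta$ on $[t_0,t_0+\tau]$, with $1\le\ell\le1/\eta$ and
$\tau\le\ell^2$. Put $B=(X+Y)(t_0)+\beta^2\ell^7$. Then
\begin{equation}\label{smooth}
\big(X+(1+\tau)Y\big)(t_0+\tau)
+\int_{t_0}^{t_0+\tau}(X_\perp+Y_\perp)\,dt\le CB .
\end{equation}
If also $1+\tau\ge\ell^2/2$, then
\begin{equation}\label{point}
[u(t_0+\tau)]_y^2\le CB/\ell .
\end{equation}
(b) If $[u(t_0)]+\beta$ is small, (\ref{src}) has a unique solution on
$[t_0,t_0+1]$, and $[u]\le C_0([u(t_0)]+\beta)$. The solution is Lipschitz in
$u(t_0)$ and $s$ for the uniformly local $L^2$ norm.
\end{lemma}

\begin{proof}
(a) By (\ref{struct}),
\[
\ip{Q(u)}u\le-\gamma\|u^\perp\|^2+C\eta\|u\|\,\|u^\perp\|,\qquad
|\ip{\xi u}u|\le C|u|\,|u^\perp| .
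\]
Since $|\chi'|\le\chi/\ell$ and $\eta\le1/\ell$, Young's inequality gives
\[
\dot X\le-\gamma X_\perp+C\ell^{-2}X+C\beta^2\ell^3 .
\]
The equation for $u_x$ has the additional term $(\cL'[u]u_x)u$. Its product
with $u_x$ is at most $C|u_x|(\eta+\|u^\perp\|)\|u_x^\perp\|$. On a unit
interval, $\int|u_x|^2\le\eta^2$ and
$\sup\|u^\perp\|^2\le2\int(\|u^\perp\|^2+\|u_x^\perp\|^2)$. Summation over
unit intervals yields
\[
\dot Y\le-\gamma Y_\perp+C\ell^{-2}Y+C\eta^2X_\perp+C\beta^2\ell^3 .
\]
Next, $\rho_t=-j_x+\ip s1$ and
$j_t=-|\xi|^2\rho_x+O(|u_x^\perp|+\|u^\perp\|+\eta|u|+|s|)$. For
$Z=\int j\rho_x\chi\,dx$, an integration by parts therefore gives
\[
\dot Z\le-cY+C(X_\perp+Y_\perp)+C\ell^{-2}X+C\beta^2\ell .
\]
Choose constants $0<\kappa_2\ll\kappa_1\ll1$. Then
$\Phi=X+Y+\kappa_1Z+\kappa_2(t-t_0)Y$ is comparable to $X+(1+t-t_0)Y$, and
\[
\dot\Phi\le-c(X_\perp+Y_\perp)+C\ell^{-2}\Phi+C\beta^2\ell^5 .
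\]
Gronwall's lemma proves (\ref{smooth}). Estimate (\ref{point}) follows from
$[u]_y^2\le C(X/\ell+\ell Y)$.

(b) Replace $\cL[u]$ by $\cL[\bar u]$ with $[\bar u]$ small. After adding a
vanishing viscosity in $x$, the linear problem is solved by Lions' theorem
\cite{LM}. The inequalities for $X$ and $Y$ hold with $\ell=1$ and an
additional term $C[\bar u]^2(X+Y+X_\perp+Y_\perp)$, which can be absorbed. This
gives the stated bound. It also bounds $\int\sup_{[y,y+1]}\|u\|^2dt$ by
$C([u(t_0)]+\beta)^2$. For two such problems,
\[
\frac d{dt}\int|u_1-u_2|^2\chi\le C\int\big(|u_1-u_2|^2
+|\bar u_1-\bar u_2|^2\|u_2\|^2+|s_1-s_2|^2\big)\chi .
\]
Thus $\bar u\mapsto u$ is a contraction in the uniformly local $L^2$ norm. The
same inequality gives uniqueness and Lipschitz dependence.
\end{proof}

\subsection{Comparison with kinematic waves}

Lemma~\ref{loc} reaches only times of order $\eta^{-2}$. To go further we need
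a substitute for the maximum principle. Let $[u]\le\eta$, let $\phi(x,t)$ be of
class $C^{1,1}$ with $|\phi_x|\le2\eta$, and put
\begin{gather*}
q=\phi_x,\quad w=N-\phi,\quad g=u-M(q),\quad \sigma=\ip g1=w_x,\\
R=\phi_t+F(q)-\Sigma,\quad \Delta=|q_x|+|q_t|+\beta,\quad
h_1=\ip{\psi_q}g,\quad h_2=\ip{\xi\psi_q}g .
\end{gather*}
Then $|g|\le C\eta$ and
\begin{gather}
w_t=-\ip\xi g-R,\qquad
g_t+\xi g_x=Q(u)-Q(M(q))-M'(q)(q_t+\xi q_x)+s,\label{geq}\\
|\ip\xi g|+|h_1|\le C|g^\perp|,\qquad
h_2=D\sigma+O(|g^\perp|+\eta|g|).\label{hs}
\end{gather}
In $\cV'$ we have
\[
Q(u)-Q(M(q))=Q'(M(q))g+(\cL'[0]g)g+O(\eta\|g\|^2)=Lg+O(\eta\|g\|).
\]
We pair the equation for $g$ with $\psi_q$ and with $g$. Using (\ref{psi}),
(\ref{Da}), and (\ref{struct}), we obtain
\begin{align}
(w-h_1)_t+F'(q)w_x-(h_2)_x
&=a\sigma^2-R+O(\|g\|\,\|g^\perp\|+\eta\|g\|^2+\Delta),\label{I}\\
\tfrac12\partial_t|g|^2+\tfrac12\partial_x\ip{\xi g}g
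&\le-\gamma\|g^\perp\|^2+C\eta(\|g\|^2+\Delta).\label{II}
\end{align}

\begin{lemma}\label{weight}
There are constants $b\ge1$ and $\Lambda\ge\max(1,4a/D)$ such that, for
$\lambda=\pm\Lambda$, the quantities
\[
\cE=e^{\lambda w}\big(1-\lambda h_1+\tfrac12b\lambda^2|g|^2\big),\qquad
\cJ=e^{\lambda w}\big(F'(q)-\lambda h_2+\tfrac12b\lambda^2\ip{\xi g}g\big)
\]
satisfy $\frac12\le\cE e^{-\lambda w}\le2$, $|\cJ|\le C_1\eta\,\cE$, and
\begin{equation}\label{key}
\cE_t+\cJ_x\le-ce^{\lambda w}\|g\|^2+(C_1\Delta-\lambda R)\,\cE .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal A$ and $\mathcal B$ be the left-hand sides of (\ref{I}) and
(\ref{II}). Differentiation gives
\[
e^{-\lambda w}(\cE_t+\cJ_x)=\lambda\mathcal A+b\lambda^2\mathcal B
-\lambda^2(w_th_1+\sigma h_2)
+\tfrac12b\lambda^3\big(w_t|g|^2+\sigma\ip{\xi g}g\big)+F''(q)q_x .
\]
The terms containing $R$ add up to $-\lambda R\,\cE e^{-\lambda w}$. Apart from
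multiples of $\Delta$, the others are, by (\ref{hs}), at most
\[
\lambda^2\Big[-D\sigma^2+C|\sigma|\,\|g^\perp\|+(C-b\gamma)\|g^\perp\|^2
+C\big(\Lambda^{-1}+b\Lambda\eta\big)\|g\|^2\Big].
\]
Since $\|g\|^2=\sigma^2+\|g^\perp\|^2$, this is at most $-c\|g\|^2$ if we take
first $b$ large, then $\Lambda$ large, and finally $\eta_0$ small. The bounds
on $\cE$ and $\cJ$ follow from $|g|+|F'(q)|\le C\eta$.
\end{proof}

We integrate (\ref{key}) over the trapezoid
$|x-x_1|\le\eta^{-1}+C_1\eta(t_0+\tau-t)$, $t_0\le t\le t_0+\tau$. Nothing
enters through its sides, and $w$ varies by at most a constant along its top.
Consequently,
\begin{equation}\label{max}
\lambda w(x_1,t_0+\tau)\le\sup_x\lambda w(x,t_0)
+\int_{t_0}^{t_0+\tau}\sup_x(C_1\Delta-\lambda R)\,dt+\log(1+\eta^2\tau)+C,
\end{equation}
where the suprema run over the sections of the trapezoid.

The count of the kinematic wave model \cite{LW,Ri} obeys $N_t+F(N_x)=0$. For
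$\eta$-Lipschitz data it is given by the Lax--Hopf formula
\begin{equation}\label{lax}
S_\tau N_0(x)=\sup_y\,[N_0(y)+G(x-y,\tau)],\qquad
G(x,\tau)=\min_{|q|\le2\eta}[qx-\tau F(q)] .
\end{equation}
The semigroup $S_\tau$ increases neither sup-norm distances nor Lipschitz
constants, and $\partial_xS_\tau N_0$ is the entropy solution of
$\rho_t+F(\rho)_x=0$ \cite{Evans}. The minimizer in $G$ is $q=G_x$, and it
solves $F'(q)=x/\tau$ unless $|q|=2\eta$. Hence $G_\tau+F(G_x)=0$ and
\begin{equation}\label{Gb}
-\frac1{a\tau}\le G_{xx}\le0,\qquad |G_{x\tau}|\le\frac C\tau,\qquad
0\le G+2\eta|x|\le C\eta^2\tau .
\end{equation}

\begin{lemma}\label{comp}
If $[u]\le\eta$ on $[t_0,t_0+\tau]$ and $\beta\le\eta^3$, then
\begin{equation}\label{err}
\sup_x\Big|N(t_0+\tau)-S_\tau N(t_0)-\int_{t_0}^{t_0+\tau}\Sigma\,dt\Big|
\le C\log(2+\eta^2\tau)+C\beta\eta\tau^2 .
\end{equation}
\end{lemma}

\begin{proof}
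Let $t_0=0$. Fix $x_1$ and choose $x_0=x_1$, which does not affect the
left-hand side. On the trapezoid, $|\Sigma|\le C\beta(\eta^{-1}+\eta\tau)$.
Thus $\Sigma$ and $\beta$ contribute at most $C(1+\beta\eta\tau^2)$ to
(\ref{max}).

For the lower bound, take $\lambda=-\Lambda$ and
\[
\phi^y(x,t)=N(y,0)+G(x-y,t+\eta^{-2}).
\]
The time shift changes $G$ by at most $C$, and $\phi^y\le N+C$ at $t=0$. The
derivatives of $q^y=\phi_x^y$ are bounded by $C/(t+\eta^{-2})$. We apply
(\ref{max}) and take the supremum over $y$.

For the upper bound, take $\lambda=\Lambda$ and
\[
\phi=\kappa^{-1}\log\Big(\eta\int e^{\kappa\phi^y}dy\Big).
\]
Let $\mathbb E$ and ${\rm Var}$ refer to the probability density proportional
to $e^{\kappa\phi^y}$. Then $q=\mathbb Eq^y$ and
\[
|q_x|+|q_t|\le\frac C{t+\eta^{-2}}+C\kappa\,{\rm Var}\,q^y,\qquad
\phi_t+F(q)=F(\mathbb Eq^y)-\mathbb EF(q^y)\ge\frac a2\,{\rm Var}\,q^y .
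\]
For a small fixed $\kappa>0$, the variance terms in (\ref{max}) have a
non-positive sum. At $t=0$, the range $|y-x|\le1/\eta$ alone gives
$\phi\ge N-C$. At $t=\tau$, (\ref{lax}) and (\ref{Gb}) imply
\[
\phi^y-S_\tau N(0)\le\min\{C,\;C(1+\eta^2\tau)-\eta|x-y|\},
\]
so that $\phi\le S_\tau N(0)+C\log(2+\eta^2\tau)$. Now (\ref{max}) gives the
claim.
\end{proof}

\subsection{Uniform bound}

So far the bound $[u]\le\eta$ has been a hypothesis. To establish it, we first
show that long stretches of road cannot become much denser than the initial
data.

\begin{lemma}\label{large}
There are $\omega_0,E_*>0$ with the following property. Let
$[u(0)]\le\delta\le\eta/2$ and $[u]\le\eta$ on $[0,t_1]$, where
$\beta t_1\le\delta$ and $\omega:=\beta/\eta^3\le\omega_0$. Then, for all
$E\ge E_*$ and $t\le t_1$,
\begin{equation}\label{lip}
|N(x,t)-N(x',t)|\le(2\delta+C\eta E^{-1/8})\,|x-x'|+E .
\end{equation}
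\end{lemma}

\begin{proof}
Call $(k,E)$ {\em admissible} if $|N(x,t)-N(x',t)|\le k|x-x'|+E$ for all $x,x'$
and $t\le t_1$.

If $\beta=0$, Lemma~\ref{comp} shows that $(2\delta,E_0)$ is admissible for
some finite $E_0$. If $\beta>0$, divide $[0,t]$ into at most $1+\omega^{-1/2}$
steps of length at most $\eta^{-2}\omega^{-1/2}$. Starting from $N(0)$, apply
$S$ and add $\int\Sigma\,dt$ in each step. The result is $2\delta$-Lipschitz,
and the errors (\ref{err}) add up. We can thus take
$E_0=C\omega^{-1/2}\log(2/\omega)$. In both cases, $\omega E_0^{3/2}$ is as
small as we wish if $\omega_0$ is small.

Now let $(k,E)$ be admissible, with $k\ge\delta$ and $E_*\le E\le E_0$. Put
$\tau=\eta^{-2}E^{5/4}$ and, for $t\ge\tau$, $N_0=N(t-\tau)$. Where
$S_\tau N_0$ is differentiable, its slope is $q=G_x(x-y,\tau)$, with a
maximizer $y$ in (\ref{lax}). Maximality and (\ref{Gb}) give, for every $y'$,
\[
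-k|y'-y|-E\le N_0(y')-N_0(y)\le q(y'-y)+\frac{(y'-y)^2}{2a\tau}.
\]
Optimizing over $y'$, we find
$|q|\le k+\sqrt{2E/(a\tau)}=k+C\eta E^{-1/8}$. For $t<\tau$ we use $S_tN(0)$
instead, whose slope is at most $\delta$. The source adds at most
$\beta\tau=\eta\omega E^{5/4}\le\eta E^{-1/4}$ to the slope. Twice the error
(\ref{err}) is at most $C\log(2+E)+C\omega E^{5/2}$, which is below $E/2$ if
$E_*$ is large and $\omega_0$ small.

Hence $(k+C\eta E^{-1/8},E/2)$ is admissible. We iterate from $(2\delta,E_0)$
until the second entry is at most the prescribed value of $E$. The increments
of $k$ form a geometric series, which proves (\ref{lip}).
\end{proof}

\begin{lemma}\label{bound}
There are $\delta_0>0$ and $K\ge2$ with the following property. If
$[u(0)]\le\delta\le\delta_0$, $\beta\le\delta^4$, and $\beta t_1\le\delta$,
then the solution exists on $[0,t_1]$ and satisfies $[u]\le K\delta$. For
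$\beta=0$ this holds for all times.
\end{lemma}

\begin{proof}
Otherwise there is, for each large $n$, a counterexample with $K=n$ and
$\delta\le n^{-2}$. Consider the first unit time interval in which the bound
fails. Lemma~\ref{loc}(b) gives a time $t_n$ with $[u(t_n)]>n\delta$ and
\[
[u]\le\eta:=2C_0n\delta\quad\text{on }[0,t_n].
\]
As $n\to\infty$, the numbers $\eta$, $\delta/\eta$, and $\omega$ tend to zero.
After a translation, $[u(t_n)]_0\ge c\eta$. We take $x_0=0$ and $N(0,t_n)=0$.

Estimate (\ref{point}) with $\ell^2=1+\tau$ gives
$[u(t+\tau)]\le C([u(t)]+\delta)$ for $\tau\le\eta^{-2}-1$. Therefore
$\eta^2t_n\to\infty$. We rescale by
\[
\hat x=\eta x,\qquad \hat t=\eta^2(t-t_n),\qquad U=u/\eta .
\]
For $\ell=1/\eta$ we have $B\le C\eta$ in (\ref{smooth}). On compact subsets of
$\mathbb R\times(-\infty,0]$ it follows that $U_{\hat x}$ is bounded in
$L^\infty_{\hat t}L^2_{\hat x}$ and that $\|U^\perp\|=O(\eta)$ in $L^2$.
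Moreover, $|U|\le1$ and
\[
N_{\hat x}=\ip U1,\qquad
N_{\hat t}=-\eta^{-1}\ip\xi{U^\perp}+O(\omega|\hat x|).
\]
So $N$ is locally bounded in
$L^\infty_{\hat t}H^2_{\hat x}\cap H^1_{\hat t}L^2_{\hat x}$. Along a
subsequence, $N$ and $N_{\hat x}$ converge locally uniformly to a function
$\mathcal N$ and its derivative. Dividing (\ref{I}) with $\phi=0$ by $\eta^2$,
we obtain in the limit
\[
\mathcal N_{\hat t}=D\mathcal N_{\hat x\hat x}+a\mathcal N_{\hat x}^2
\qquad(\hat t<0).
\]

Thus $e^{a\mathcal N/D}$ is a positive solution of the heat equation. For every
$\tau>0$ it is the convolution of its values at time $\hat t-\tau$ with the
heat kernel. By the Cauchy--Schwarz inequality, the second derivative of its
logarithm is at least $-1/(2D\tau)$. Letting $\tau\to\infty$ shows that
$\mathcal N$ is convex in $\hat x$. By (\ref{lip}) it grows sublinearly. Hence
$\mathcal N_{\hat x}=0$, and $U\to0$ in $L^2_{\rm loc}$.

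Since $|U|\le1$, there are times with $\hat t\in[-1,-\frac12]$ at which
$X=o(\eta)$ for $y=0$ and $\ell=1/\eta$. Also $Y=O(\eta^3)$ and
$\beta^2\ell^7=o(\eta)$. Starting at such a time, (\ref{point}) gives
$[u(t_n)]_0=o(\eta)$, a contradiction.
\end{proof}

\subsection{Local equilibrium}

The next estimate takes the place of a closure assumption.

\begin{lemma}\label{equi}
Let $s=0$, $[u(0)]\le\delta_0$, and $\bar\rho=\partial_xS_tN(0)$. For all
$t\ge2$ and $y\in\mathbb R$,
\begin{equation}\label{ms}
\frac1{t^2}\int_t^{2t}\!\!\int_y^{y+t}\|u-M(\bar\rho)\|^2\,dx\,dt'
\le C\,\frac{\log t}t .
\end{equation}
\end{lemma}

\begin{proof}
Subtract (\ref{I}) from a large fixed multiple $b'$ of (\ref{II}). Since $a>0$
and $\eta_0$ is small,
\[
\partial_t\big(\tfrac{b'}2|g|^2-w+h_1\big)
+\partial_x\big(\tfrac{b'}2\ip{\xi g}g-F'(q)w+h_2\big)
\le-c\|g\|^2+R+C(1+|w|)\Delta .
\]
Let $\phi$ be a space-time mollification of $S_tN(0)$, and integrate over the
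square. Lemmas~\ref{comp} and \ref{bound} give $|w|\le C\log t$, so the
boundary terms are $O(t\log t)$. By (\ref{lax}) and (\ref{Gb}),
$\bar\rho_x\ge-1/(at')$. The variation of $\bar\rho$ on intervals of length
$O(t)$ is therefore bounded. Together with $|\bar\rho_t|\le C|\bar\rho_x|$,
this gives $\iint\Delta\le Ct$. When the mollification is removed, $R\to0$ and
$q\to\bar\rho$ boundedly almost everywhere.
\end{proof}

\subsection{Equations for the single lanes}

Lanes can stay in mutual disequilibrium over long distances if lane changes are
rare. We describe this by multiplying $p_i^\pm$ and $1/T_i^\pm$ in
(\ref{model}) by a small parameter $\eps$. We also add a continuous {\em net
ramp inflow} $\eps\nu_i(\eps r,v,v_0,\eps t)$.

Here $m_i$, $M_i$, $J_i$, $a_i$, the space $H$, and $u_i=f_i/m_i$ refer to lane
$i$ regarded as a one-lane road. The flow from lane $i$ to lane $i\pm1$ in
local equilibrium is
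\[
\mathcal F_i^\pm=p_i^\pm\int\Gamma_i\tilde f_i\,dv+\frac{\rho_i}{T_i^\pm},
\qquad\text{evaluated at }f_k=m_kM_k(\rho_k),\ k=1,\dots,I .
\]
Condition (\ref{conn}) is not required, so American and European lane rules are
both admitted.

\begin{theorem}\label{lanes}
Let all $a_i\ne0$. For every $t_1>0$ there is $\delta_1>0$ with the following
property. Suppose that $[u_i^\eps(0)]\le\delta_1$, that
$|\nu_i/m_i|+|\partial_r\nu_i/m_i|\le\delta_1$, and that
$\rho_i^\eps(r/\eps,0)$ converges weakly-$*$ to $\rho_i^0$. Then, as
$\eps\to0$,
\[
u_i^\eps(r/\eps,t/\eps)\to M_i(\bar\rho_i(r,t))
\quad\text{in }L^2_{\rm loc}(\mathbb R\times[0,t_1];H),
\]
where $(\bar\rho_i)$ is the entropy solution with data $(\rho_i^0)$ of
\begin{equation}\label{system}
\partial_t\bar\rho_i+\partial_rJ_i(\bar\rho_i)
=\sum_\pm\big(\mathcal F^\pm_{i\mp1}-\mathcal F_i^\pm\big)
+\int\nu_i\,dv\,\mu(dv_0).
\end{equation}
\end{theorem}

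\begin{proof}
{\em Bounds.} Let data and inflow be bounded by $\delta\le\delta_0/K$. Each
lane obeys (\ref{src}) in its own moving frame. Apart from the inflow, its
source is $\eps$ times a smooth $H$-valued function of $(u_k)$ that vanishes at
zero. The proof of Lemma~\ref{loc}(b) thus applies to the coupled system.

If $[u_k]\le K\delta$ holds on all lanes up to an integer time, then
$[s_i]\le\beta:=C_2\eps\delta$ holds one time unit longer, with $C_2$
independent of $\delta$. For small $\eps$ we have $\beta\le\delta^4$. By
induction, Lemma~\ref{bound} gives $[u_i]\le K\delta$ for $\eps t\le1/C_2$. It
suffices to prove convergence on this interval. We can then restart with
$K\delta$ in place of $\delta$ and reach $t_1$ in finitely many steps, provided
that $\delta_1$ is small.

{\em Local equilibrium.} We drop the lane index and fix $\tau\ge2$. On any
interval $[t_0,t_0+2\tau]$, Lemma~\ref{loc}(b) shows that $u$ differs by
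$O(\eps)$ from the source-free solution with the same value at $t_0$, uniformly
in $t_0$. Note that $|u-M(\rho)|\le C|u-M(q)|$ for every small $q$. By
(\ref{ms}), the mean of $|u-M(\rho)|^2$ over any square of side $\tau$ after
time $\tau$ is therefore at most $C\tau^{-1}\log\tau+o(1)$. Letting
$\eps\to0$ and then $\tau\to\infty$ gives $u-M(\rho)\to0$ in $L^2_{\rm loc}$ on
the macroscopic scale.

{\em Strong convergence.} Along a subsequence, the normalized counts
$\eps N(x/\eps,t/\eps)$ converge locally uniformly to some $\bar N$. The
rescaled $\rho$, $j$, $\Sigma$ have weak limits $\bar\rho=\bar N_x$,
$\bar\jmath$, $\bar\Sigma$, with $\bar N_t=\bar\Sigma-\bar\jmath$. Multiplying
(\ref{err}) with $\tau=h/\eps$ by $\eps$, we get in the limit
\begin{equation}\label{cons}
\Big|\bar N(t+h)-S_h\bar N(t)-\int_t^{t+h}\bar\Sigma\,dt'\Big|\le Ch^2 .
\end{equation}
As $h\to0$, the bounded quotient $(S_h\bar N-\bar N)/h$ tends to $-F(\bar N_x)$
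wherever $\bar N_x$ exists. Hence $\bar\jmath=F(\bar\rho)$. By local
equilibrium, $F(\rho)$ converges weakly to $F(\bar\rho)$. The inequality
\[
\tfrac a2(\rho-\bar\rho)^2\le F(\bar\rho)+F'(\bar\rho)(\rho-\bar\rho)-F(\rho)
\]
now gives $\rho\to\bar\rho$ in $L^2_{\rm loc}$. This holds on every lane, so
$\bar\Sigma_x$ is the right-hand side of (\ref{system}).

{\em Entropy condition.} Summing (\ref{cons}) over time steps shows that
$\bar N$ is the uniform limit, as $h\to0$, of the scheme which alternately
applies $S_h$ and adds $\int\bar\Sigma\,dt$. The $x$-derivative of this scheme
is the fractional step method for a scalar conservation law with the prescribed
source $\bar\Sigma_x$. For smooth sources and data of bounded variation, that
method converges to the entropy solution \cite{HKLR}. Local $L^1$ stability
extends this to bounded sources and data. Finally, Kruzhkov's local $L^1$
estimate \cite{Kru}, summed over the lanes, and Gronwall's lemma show that
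(\ref{system}) has only one small entropy solution. The whole family therefore
converges.
\end{proof}

Equations (\ref{system}) have the form of the density equations in
Ref.~\cite{Hel}. The average velocities $J_i(\bar\rho_i)/\bar\rho_i$, the
variances, and the interaction rates are now determined by the kinetic model.

\section{Effective equation for the cross-section}

We return to (\ref{model}) without ramps and without a small parameter. Let
$\bar\rho$ be the entropy solution of
\begin{equation}\label{eff}
\partial_t\bar\rho+\partial_rJ(\bar\rho)=0,\qquad
\bar\rho(r,0)=\sum_i\rho_i(r,0),
\end{equation}
with the multi-lane fundamental diagram (\ref{fd}). Let $\bar N$ be its
cumulative count, with $\bar N=N$ at $t=0$.

\begin{theorem}\label{cross}
Assume (\ref{conn}) and (\ref{gnl}). There are $\delta_0,c,C>0$ such that the
following holds for $0<\delta\le\delta_0$.
\begin{enumerate}
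\item[(i)] If $[u(0)]\le\delta$, the solution exists for all times,
$[u(t)]\le C\delta$, and
\[
\sup_r|N(r,t)-\bar N(r,t)|\le C\log(2+\delta^2t).
\]
\item[(ii)] For these data, $f$ approaches the local equilibrium
$mM(\bar\rho)$ at the mean-square rate (\ref{ms}).
\item[(iii)] There are non-negative data with $[u(0)]\le\delta$ for which
$\sup_{r,\,t'\le t}|N-\bar N|\ge c\log t$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Lemmas~\ref{bound}, \ref{comp}, and \ref{equi} with
$\beta=0$ and $\eta=K\delta$.

For (iii), let $\mathcal I=[0,\delta/2]$, or $[-\delta/2,0]$ if the sign of $u$
has been reversed. With $t_*=\delta^{-2}$, consider the rarefaction wave
\[
\phi(x,t)=\min_{q\in\mathcal I}\,[qx-(t+t_*)F(q)],\qquad u(x,0)=\phi_x(x,0).
\]
Then $[u(0)]\le\delta$, $\bar N=\phi$, $R=0$, $q_x\le0$, and $q_t=-F'(q)q_x$.
By (\ref{geq}), the term $O(\Delta)$ in (\ref{I}) equals $(D+O(\eta))q_x$. In
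the proof of Lemma~\ref{weight} with $\lambda=\Lambda$, the terms estimated by
$\Delta$ thus add up to $(\Lambda D+F''(q)+O(\eta))q_x$. This is non-positive
because $\Lambda D\ge4a$. Hence
\[
\cE_t+\cJ_x\le-ce^{\Lambda w}\|g\|^2,\qquad
\cJ=F'(q)\cE+O(|g|)e^{\Lambda w}.
\]
Let $\zeta\not\equiv0$ be a smooth function of $x/(t+t_*)$ supported in
$F'(\mathcal I)$. Then $\zeta_t+F'(q)\zeta_x=0$, so that
\[
\frac d{dt}\int\cE\zeta^2dx
\le\int e^{\Lambda w}\big(-c\|g\|^2\zeta^2+C|g|\,|\zeta\zeta_x|\big)dx
\le C\int e^{\Lambda w}\zeta_x^2\,dx .
\]
The integrals of $\zeta^2$ and $\zeta_x^2$ are proportional to $t+t_*$ and
$1/(t+t_*)$. For $W=\sup_{x,\,t'\le t}|w|$ and large $t$, we obtain
$te^{-\Lambda W}\le C_\delta\,e^{\Lambda W}\log t$. Thus
$2\Lambda W\ge\log t-\log\log t-\log C_\delta$.
\end{proof}

The density, the flow, and all higher velocity moments of each lane are bounded
linear functionals of $u$, so (ii) applies to them as well. On lengths and
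times of order $1/\eps$, the rescaled count has the error
$O(\eps\log(1/\eps))$.

\subsection{Comparison with earlier effective models}

In Ref.~\cite{Hel}, the lane average of the braking terms
$(1-p_i)\rho_i^2\theta_i$, where $\theta_i$ is the velocity variance, is
replaced by a product of averages. In the situation of (\ref{slope}), this
replaces $\sum_i\pi_i^2(1-p_i)$ by $I^{-1}\sum_i\pi_i(1-p_i)$. For equal
$p_i(0)<1$, the true braking term is larger by the factor $I\sum_i\pi_i^2$,
already at leading order in the density. For two lanes with shares $0.8$ and
$0.2$, the factor is $1.36$. The fundamental diagram (\ref{fd}) contains no
such error. It also determines the lane shares, which are an input of the
factorized equations.

Unlike the limit in Ref.~\cite{CY}, ours retains a distribution of desired
velocities, requires no well-prepared data, and continues through shocks. It
also shows that, under our assumptions, no separate velocity equation is needed
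on large scales. We make no claim about the accuracy of dynamic velocity
equations on the scale of the relaxation time.

\section{Summary and outlook}

For a gas-kinetic multi-lane model with queuing effects, we have proved the
macroscopic limit both for weakly coupled lanes and for the total
cross-section. In the second case the result holds for all times, and the
optimal order of the counting error is $\log t$. The central step is the
weighted inequality (\ref{key}), which acts as a maximum principle up to a
logarithmic loss.

The following questions remain open:
\begin{enumerate}
\item How large is the admissible density? Lemma~\ref{bound} uses compactness
and gives no numerical value. Our theorems do not cover congested or unstable
traffic.
\item What happens for $a=0$? By (\ref{slope}), this includes identical lanes
on which overtaking is certain at zero density.
\item Does Theorem~\ref{cross} extend to a strict keep-right rule, which
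violates (\ref{conn}), and to unbounded velocities?
\item Can permanent vehicle types such as cars and trucks be included? Each
type adds a conservation law.
\end{enumerate}

\end{document}
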